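\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tp}[1]{{}^{t}\!#1}
\newcommand{\car}[2]{\left[{\substack{#1\\#2}}\right]}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{On the form $\chi_{18}$ and the gluing of three elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
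\keywords{Jacobian, abelian threefold, Thetanullwerte, Ciani quartic,
Klein's formula}
\subjclass[2020]{Primary 14K25; Secondary 14H42, 14H45}

\begin{abstract}
We give a short proof, entirely by hand, of the formula of Lachaud and
Ritzenthaler for the modular form $\chi_{18}$ on a threefold glued from three
elliptic curves. The $36$ even Thetanullwerte are read directly from their
defining series. We deduce Serre's criterion for these threefolds to be
Jacobians, and Klein's formula, with its constant, for Ciani quartics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Torelli's theorem over a subfield of $\CC$}

Let $K$ be a subfield of $\CC$, and consider a principally polarized abelian
variety (p.p.a.v.) over $K$ which becomes the Jacobian of a non hyperelliptic
curve over $\overline{K}$. Serre showed in \cite{lauter} that exactly one of its
quadratic twists is a Jacobian over $K$. In dimension $3$, he conjectured that
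this twist is found by taking the square root of a suitably normalized value of
$\chi_{18}$, the product of the $36$ even Thetanullwerte. The conjecture was
suggested by a formula of Klein \cite{klein}, according to which $\chi_{18}$ is
proportional to the square of the discriminant of a plane quartic. The factor of
proportionality matters here, and so does its sign if $-1$ is not a square
in $K$.

\subsection{The formula of Lachaud and Ritzenthaler}

Howe, Lepr\'evost and Poonen \cite{HLP} found the twist algebraically for the
threefolds obtained by gluing three elliptic curves along their $2$-torsion.
Lachaud and Ritzenthaler \cite{LR} indexed these threefolds $A'(m)$ by symmetric
matrices $m$ of size $3$. Their main theorem \cite[Th.~4.3.1]{LR} is the identity
\begin{equation}\label{main}
\left(\frac{\pi}{2}\right)^{54}\chi_{18}(\Omega')
=(a_1a_2a_3)^4\,(c_1c_2c_3)^2\,\det m,
\end{equation}
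where $\Omega'$ is a period matrix of $A'(m)$, the $a_i$ are the diagonal entries
of $m$, and the $c_i$ are their cofactors. It settles Serre's conjecture for this
family and gives the constant in Klein's formula. Their proof combines the
duplication formula in genus $3$ with the transformation formula for a particular
symplectic matrix, and rests on eighteen identities obtained with MAGMA.

Lachaud, Ritzenthaler and Zykin \cite{LRZ} later treated all abelian threefolds,
taking the constant from \cite{LR}. Meagher \cite{meagher} obtains Klein's formula
up to a unit of $\ZZ$ by working on moduli stacks, and Ichikawa \cite{ichikawa}
computes the constant from his arithmetic theory of Teichm\"uller modular forms.
Beauville and Ritzenthaler \cite{BR} construct the twist geometrically, instead
of computing it from $\chi_{18}$.

\subsection{A direct proof}

Our starting point is that the period lattice of $A'(m)$ is built from the
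body-centred cubic lattice $L$ and its dual. The Thetanullwerte of $A'(m)$ are
then sums over $L$ attached to a \emph{diagonal} quadratic form. As $L$ consists
of two cosets of $\ZZ^3$, each of them is a sum of two products of series in one
variable. Eight are binomials, and these account for $\det m$. The other
twenty-eight reduce to monomials. This replaces the duplication formula in genus
$3$, the symplectic matrix with its multiplier, and the machine computation.

Splitting a theta series along a diagonal sublattice is a classical device. It
has recently been used by Nakano \cite[\S 4.3]{nakano} and, closer to our
subject, by Tasuki \cite[App.~B.4]{tasuki}, who applies it to the lattice $D_3$
for the Thetanullwerte of the Fermat quartic. The plan of writing both sides of
\eqref{main} in terms of elliptic Thetanullwerte is that of \cite{LR}.

The article is arranged as follows. In Sec.~\ref{ciani} we define $A'(m)$ and
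prove again its relation with Ciani quartics. Sec.~\ref{theta} collects what we
need about Thetanullwerte. In Sec.~\ref{comparison} we prove \eqref{main}
(Th.~\ref{maintheorem}), and then its two applications (Cor.~\ref{serre} and
Cor.~\ref{kleincor}). The proof of \eqref{main} uses nothing from
Sec.~\ref{ciani} beyond the definitions of \S\ref{gluing}. No result of \cite{LR}
is assumed. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

\section{Elliptic curves and Ciani quartics}\label{ciani}

\subsection{Definition of the threefolds}\label{gluing}

For a complex symmetric matrix
$$
m=\begin{bmatrix}a_1&b_3&b_2\\ b_3&a_2&b_1\\ b_2&b_1&a_3\end{bmatrix}
$$
we put
$$
c_i=a_ja_k-b_i^2,\qquad \rho=a_1a_2a_3,\qquad
\mathsf{X}(m)=\rho^4\,(c_1c_2c_3)^2\det m .
$$
Let $\mathsf{S}$ be the set of those $m$ with $\rho\,c_1c_2c_3\neq0$, and let
$\mathsf{S}^{\times}$ be the subset where also $\det m\ne0$. Given
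$m\in\mathsf{S}$, choose numbers $\rho_i$ with $\rho_i^2=a_ja_k$ and
$\rho_1\rho_2\rho_3=\rho$. The points of order $2$ of the elliptic curve
$$
E_i:\ y^2=x(x^2-4b_ix-4c_i)
$$
are
$$
Q_i=(0,0),\qquad P_i=(2b_i+2\rho_i,0),\qquad R_i=(2b_i-2\rho_i,0).
$$
Let $A=E_1\times E_2\times E_3$, with the product polarization $\lambda$, and let
$$
W=\langle\,(P_1,P_2,P_3),\ (O,Q_2,Q_3),\ (Q_1,O,Q_3)\,\rangle\subset A[2].
$$
Changing the signs of two of the $\rho_i$ does not change $W$, so $W$ depends
only on $m$. It has order $8$ and is isotropic for the Weil pairing. Hence
$2\lambda$ descends to a principal polarization on
$$
A'(m)=A/W .
$$
We denote by $\xi_i$ the regular differential on $A'(m)$ whose pull-back to $A$
is the form $dx/2y$ of the factor $E_i$. If the entries of $m$ lie in $K$, then
$W$, the p.p.a.v. $A'(m)$ and the $\xi_i$ are defined over $K$.

\subsection{Discriminant of a Ciani form}

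To a complex symmetric matrix $n$ of size $3$ we attach the \emph{Ciani form}
$$
F_n=z_1^2g_1+z_2^2g_2+z_3^2g_3,\qquad
g_i=n_{i1}z_1^2+n_{i2}z_2^2+n_{i3}z_3^2,
$$
and the plane quartic $X_n:F_n=0$. As in \cite{LR}, $\Disc F_n$ is the resultant
of the three partial derivatives $\partial F_n/\partial z_i=4z_ig_i$, and
$\Cof n$ is the cofactor matrix of $n$. The following formula goes back to Edge
\cite{edge}; see also \cite[Prop.~2.2.1]{LR}.

\begin{lemma}\label{disc}
If $m=\Cof n$, then $(\Disc F_n)^2=2^{108}\,\mathsf{X}(m)$. In particular, $X_n$
is nonsingular if and only if $m\in\mathsf{S}^{\times}$.
\end{lemma}

\begin{proof}
The resultant of three ternary cubics has degree $9$ in each of them, and
resultants are multiplicative in each argument. Up to sign,
$\Res(z_1,z_2,z_3)=1$ and
$$
\Res(g_i,z_j,z_k)=n_{ii},\quad \Res(z_i,g_j,g_k)=a_i^2,\quad
\Res(g_1,g_2,g_3)=(\det n)^4 .
$$
Since $c_i=n_{ii}\det n$, this gives
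$\Disc F_n=\pm4^{27}\rho^2c_1c_2c_3\det n$. Now use $\det m=(\det n)^2$.
\end{proof}

\subsection{Jacobian of a Ciani quartic}

When $X_n$ is nonsingular, the \emph{classical basis} of its regular
differentials, which we identify with those of $\Jac X_n$, is
$$
\eta_i=z_i\,\frac{z_j\,dz_k-z_k\,dz_j}{\partial F_n/\partial z_i}
=\frac{z_j\,dz_k-z_k\,dz_j}{4g_i}\qquad(i=1,2,3).
$$
The isomorphism below is due to Howe, Lepr\'evost and Poonen
\cite[Prop.~15]{HLP}, and its formulation with cofactors to \cite{LR}. We include
a proof, since we need its effect on differentials.

\begin{proposition}\label{jacobian}
If $m=\Cof n\in\mathsf{S}^{\times}$, there is an isomorphism of complex p.p.a.v.
$\psi:A'(m)\to\Jac X_n$ such that $\psi^*\eta_i=\xi_i$ for $i=1,2,3$.
\end{proposition}

\begin{proof}
Choose $r_i$ with $r_i^2=-a_i$. We may take $\rho_i=-r_jr_k$. Note that
$n_{ii}\ne0$, and that
$$
g_i^2-n_{ii}F_n=-a_kz_j^4+2b_iz_j^2z_k^2-a_jz_k^4 .
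$$
The quotient of $X_n$ by the involution $\sigma_i:z_i\mapsto-z_i$ is therefore
the curve
$$
w^2=-a_kt^4+2b_it^2-a_j,\qquad t=z_j/z_k,\quad w=g_i/z_k^2 .
$$
The functions $x=2(r_kw-a_kt^2+b_i)$ and $y=-2r_ktx$ satisfy
$$
x^2-4b_ix-4c_i=-4a_kt^2x,\qquad dx=-y\,dt/w ,
$$
and they identify this quotient with $E_i$. We obtain a double cover
$p_i:X_n\to E_i$ with $p_i^*(dx/2y)=2\eta_i$.

The line $z_k=0$ meets $X_n$ in four distinct points. They form two pairs
$D_k^{+}$ and $D_k^{-}$, with $g_i/z_j^2=-g_j/z_i^2=\pm r_k$ on $D_k^{\pm}$. Thus
$t=\infty$ and $w/t^2=\pm r_k$ on $D_k^{\pm}$, while $t=0$ and $w=\mp r_j$ on
$D_j^{\pm}$. Evaluating $x$ at these points, and noting that $w\mapsto-w$
changes $x$ into $-4c_i/x$, we find
$$
p_i^*(O)=D_k^+,\quad p_i^*(Q_i)=D_k^-,\quad
p_i^*(P_i)=D_j^+,\quad p_i^*(R_i)=D_j^- .
$$
Let $\Psi=p_1^*+p_2^*+p_3^*:A\to\Jac X_n$. It sends $(P_1,P_2,P_3)$ to
$\sum_i[D_j^+-D_k^+]=0$. As $(Q_i)-(O)\sim(R_i)-(P_i)$, it sends $Q_i$ to
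$[D_k^--D_k^+]=[D_j^--D_j^+]$, and so $Q_1,Q_2,Q_3$ have the same image. Hence
$W\subset\ker\Psi$.

For $l\neq i$ we have $\sigma_i^*\eta_l=-\eta_l$, so the trace of $\eta_l$ under
$p_i$ is zero and $p_{l*}p_i^*=0$. Also $p_{i*}p_i^*=2$. The dual map
$\widehat\Psi=(p_{1*},p_{2*},p_{3*})$ thus satisfies $\widehat\Psi\Psi=2$. This
means that $\Psi$ pulls the canonical polarization back to $2\lambda$. In
particular $\deg\Psi=8$, so $\ker\Psi=W$ and $\Psi$ induces an isomorphism
$\psi$ of p.p.a.v. Applying $\Psi^*$ to $\widehat\Psi^*(dx/2y)=2\eta_i$ gives
$\Psi^*\eta_i=dx/2y$.
\end{proof}

\section{Thetanullwerte}\label{theta}

\subsection{The modular form $\chi_{18}$}\label{chi}

Put $\ee(x)=\exp(\pi\sqrt{-1}\,x)$. For $\tau$ in the Siegel half space $\HH_g$
and $\varepsilon_1,\varepsilon_2\in\{0,1\}^g$, let
$$
\vartheta\car{\varepsilon_1}{\varepsilon_2}(\tau)=\sum_{n\in\ZZ^g}
\ee\bigl(\tp{(n+\varepsilon_1/2)}\,\tau\,(n+\varepsilon_1/2)
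+(n+\varepsilon_1/2)\cdot\varepsilon_2\bigr).
$$
If $g=3$, then $\chi_{18}(\tau)$ is the product of the $36$ such series with
$\varepsilon_1\cdot\varepsilon_2$ even.

Given a p.p.a.v. of dimension $3$ with a basis of regular differentials,
integration along a symplectic homology basis yields a \emph{period matrix}
$\Omega=[\Omega_1\ \Omega_2]$, with $\Omega_2^{-1}\Omega_1\in\HH_3$. One sets
$$
\chi_{18}(\Omega)=(\det\Omega_2)^{-18}\,\chi_{18}(\Omega_2^{-1}\Omega_1).
$$
By Igusa \cite[Lem.~10]{igusa}, $\chi_{18}(\tau)$ is a modular form of weight
$18$ for $\mathrm{Sp}_6(\ZZ)$. Equivalently, $\chi_{18}(\Omega)$ does not depend
on the symplectic basis. A change of the basis of differentials, of determinant
$\delta$, multiplies it by $\delta^{-18}$.

\subsection{Series in one variable}\label{onevariable}

For $\tau\in\HH_1$, write $\vartheta_0,\vartheta_1,\vartheta_2$ for the values of
$\vartheta\car00,\vartheta\car10,\vartheta\car01$ at $\tau$. We take two
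classical facts from \cite[\S 20.7(i), \S 23.6(i)]{NIST}. One is Jacobi's identity
$\vartheta_1^4=\vartheta_0^4-\vartheta_2^4$. The other is that the Weierstrass
function of $\ZZ\omega_1+\ZZ\omega_2$, where $\omega_1/\omega_2=\tau$, satisfies
\begin{equation}\label{wp}
\wp\left(\tfrac{\omega_2}{2}\right)-\wp\left(\tfrac{\omega_1}{2}\right)
=\frac{\pi^2}{\omega_2^2}\,\vartheta_0^4,\qquad
\wp\left(\tfrac{\omega_2}{2}\right)-\wp\left(\tfrac{\omega_1+\omega_2}{2}\right)
=\frac{\pi^2}{\omega_2^2}\,\vartheta_2^4 .
\end{equation}

For $u\in\frac12\ZZ$ and $v\in\ZZ$, let
$$
f(u,v)=\sum_{n\in\ZZ}(-1)^{nv}\,\ee\bigl(2\tau(n+u/2)^2\bigr).
$$
This series is even in $u$, and depends on $v$ only modulo $2$. We put
$$
\alpha=f(0,0),\quad\beta=f(1,0),\quad\gamma=f(0,1),\quad
\mu=f(\tfrac12,0),\quad\nu=f(\tfrac12,1).
$$
The next lemma is a form of the classical Landen transformation.

\begin{lemma}\label{landen}
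We have $f(1,1)=0$ and
$$
\vartheta_0^2=\alpha^2+\beta^2,\quad \vartheta_2^2=\alpha^2-\beta^2,\quad
\vartheta_0\vartheta_2=\gamma^2,\quad 4\mu^4\nu^4=\alpha^2\beta^2\gamma^4 .
$$
\end{lemma}

\begin{proof}
In the double series $f(u,v)^2$, take as new indices the sum $r$ and the
difference $s$ of the old ones. They are subject only to $r\equiv s\pmod 2$, so
$$
2f(u,v)^2=\sum_{r,s\in\ZZ}\bigl(1+(-1)^{r+s}\bigr)(-1)^{sv}\,
\ee\bigl(\tau(r+u)^2\bigr)\,\ee(\tau s^2).
$$
For $u=0,1,\frac12$ the right side is, respectively,
$$
\vartheta_0^2+\vartheta_2^2,\ \ \vartheta_0^2-\vartheta_2^2,\ \
\vartheta_1\vartheta_0\quad\text{if }v=0;\qquad
2\vartheta_0\vartheta_2,\ \ 0,\ \ \vartheta_1\vartheta_2\quad\text{if }v=1.
$$
This proves all the claims but the last. It also gives
$16\mu^4\nu^4=\vartheta_1^4\gamma^4$, and $\vartheta_1^4=4\alpha^2\beta^2$ by
Jacobi's identity.
\end{proof}

\section{Comparison of $\chi_{18}$ with the determinant}\label{comparison}

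We fix $m\in\mathsf{S}$, and express both sides of \eqref{main} in terms of the
series of \S\ref{onevariable}.

\subsection{Expression of $\mathsf{X}(m)$}

Uniformize $E_i$ by means of $dx/2y$. Since $\SL_2(\ZZ)\to\SL_2(\FF_2)$ is
surjective, the period lattice has a basis $\omega_{1i},\omega_{2i}$ such that
$\tau_i=\omega_{1i}/\omega_{2i}\in\HH_1$ and the points $P_i$, $Q_i$ correspond to
$\omega_{1i}/2$, $\omega_{2i}/2$. An index $i$ on $f,\alpha,\beta,\gamma,\mu,\nu$
means that the series is evaluated at $\tau_i$. We put
$$
\Omega_1=\diag(\omega_{1i}),\qquad\Omega_2=\diag(\omega_{2i}),\qquad
s_i=\pi^2/\omega_{2i}^2,\qquad
\mathsf{M}=\prod_{i}\alpha_i^6\beta_i^6\gamma_i^{16},
$$
$$
\mathsf{R}=(\alpha_1^2\alpha_2^2\alpha_3^2-\beta_1^2\beta_2^2\beta_3^2)
\prod_{i}(\beta_i^2\alpha_j^2\alpha_k^2-\alpha_i^2\beta_j^2\beta_k^2).
$$

\begin{lemma}\label{algebraic}
$\mathsf{X}(m)=-2^{-14}\,\pi^{54}\,(\det\Omega_2)^{-18}\,\mathsf{M}\,\mathsf{R}$.
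\end{lemma}

\begin{proof}
On $E_i$ we have $x=\wp-\wp(\omega_{2i}/2)$. By \eqref{wp} and
Lem.~\ref{landen}, the abscissas of $P_i$ and $R_i$ are
$2b_i\pm2\rho_i=-s_i(\alpha_i^2\pm\beta_i^2)^2$. Their difference, sum and
product give
\begin{equation}\label{coefficients}
\rho_i=-s_i\alpha_i^2\beta_i^2,\qquad
b_i=-\tfrac12s_i(\alpha_i^4+\beta_i^4),\qquad
c_i=-\tfrac14s_i^2\gamma_i^8 .
\end{equation}
In particular $\alpha_i\beta_i\ne0$. Write $\alpha_i/\beta_i=\exp w_i$, so that
$t_i=b_i/\rho_i$ equals $\cosh2w_i$. Since $a_i=\rho/\rho_i^2$,
\begin{align*}
\rho^{-1}\det m
&=1+2t_1t_2t_3-t_1^2-t_2^2-t_3^2=(t_2^2-1)(t_3^2-1)-(t_1-t_2t_3)^2\\
&=\bigl(\cosh(2w_2+2w_3)-\cosh2w_1\bigr)\bigl(\cosh2w_1-\cosh(2w_2-2w_3)\bigr)\\
&=4\sinh(w_1+w_2+w_3)\prod_i\sinh(w_j+w_k-w_i)
=\frac{\mathsf{R}}{4\prod_i\alpha_i^4\beta_i^4}\,.
\end{align*}
It remains to multiply by
$\rho^5(c_1c_2c_3)^2=-2^{-12}\prod_is_i^9\alpha_i^{10}\beta_i^{10}\gamma_i^{16}$.
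\end{proof}

\subsection{The lattice of $A'(m)$}

The body-centred cubic lattice and its dual are
$$
L=\ZZ^3\cup\bigl(\ZZ^3+(\tfrac12,\tfrac12,\tfrac12)\bigr),\qquad
L^*=\{v\in\ZZ^3\mid v_1+v_2+v_3\text{ is even}\}.
$$
Let $e_1,e_2,e_3$ be the standard basis of $\ZZ^3$. In
$A=\CC^3/(\Omega_1\ZZ^3\oplus\Omega_2\ZZ^3)$, the group $W$ is generated by
$\frac12\Omega_1(e_1+e_2+e_3)$ and the vectors $\frac12\Omega_2(e_j+e_k)$. Hence
$$
A'(m)=\CC^3/(\Omega_1L\oplus\tfrac12\Omega_2L^*),
$$
and the $\xi_i$ are the differentials of the coordinates. For the Riemann form of
$2\lambda$, both summands are isotropic, and $\Omega_1u$ is paired with
$\frac12\Omega_2v$ to give $u\cdot v$. So, if the columns of $G$ are a basis of
$L$, then
$$
\Omega'=[\Omega_1'\ \Omega_2']=[\,\Omega_1G\ \ \tfrac12\Omega_2\,\tp{G}^{-1}\,]
$$
is a period matrix of $A'(m)$. As $\det G=\pm\frac12$, we have
\begin{equation}\label{periods}
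\det\Omega_2'=\pm\tfrac14\det\Omega_2,\qquad
\tau'=(\Omega_2')^{-1}\Omega_1'=2\,\tp{G}\,\diag(\tau_i)\,G .
\end{equation}

\subsection{Expression of $\chi_{18}(\Omega')$}

\begin{theorem}[Lachaud and Ritzenthaler]\label{maintheorem}
Let $m\in\mathsf{S}$, and let $\Omega'$ be a period matrix of $A'(m)$ with
respect to $\xi_1,\xi_2,\xi_3$. Then
$$
\left(\frac{\pi}{2}\right)^{54}\chi_{18}(\Omega')=\mathsf{X}(m).
$$
\end{theorem}

\begin{proof}
By \S\ref{chi} we may use the matrix $\Omega'$ above. For $u\in L$ and
$v\in L^*$, let
$$
\Theta(u,v)=\sum_{\ell\in L}(-1)^{\ell\cdot v}\prod_i
\ee\bigl(2\tau_i(\ell_i+u_i/2)^2\bigr).
$$
By \eqref{periods}, the substitution $\ell=Gn$ gives
$$
\vartheta\car{\varepsilon_1}{\varepsilon_2}(\tau')
=\ee(\varepsilon_1\cdot\varepsilon_2/2)\;
\Theta(G\varepsilon_1,\tp{G}^{-1}\varepsilon_2).
$$
Among the even characteristics, $27$ have $\varepsilon_1\cdot\varepsilon_2=0$
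and $9$ have $\varepsilon_1\cdot\varepsilon_2=2$. Therefore
\begin{equation}\label{product}
\chi_{18}(\tau')=-\prod_{u\in L/2L}\
\prod_{\substack{v\in L^*/2L^*\\ u\cdot v\text{ even}}}\Theta(u,v).
\end{equation}
Any representatives may be used here. Indeed, $\Theta(u,v)$ depends on $v$ only
modulo $2L^*$, and $\Theta(u+2\ell,v)=(-1)^{\ell\cdot v}\Theta(u,v)$ for
$\ell\in L$. These signs cancel in the inner product, because $v$ runs over an
$\FF_2$-vector space of dimension at least $2$, whose elements add up to zero.
We let $u$ and $v$ run over
$$
u:\quad 0,\ \ e_i,\ \ h_0,\ \ h_0-e_i;\qquad\qquad
v:\quad 0,\ \ v_0,\ \ e_j\pm e_k,
$$
where $h_0=(\frac12,\frac12,\frac12)$ and $v_0=(2,2,2)$.

For any $h\in L\setminus\ZZ^3$, splitting $L$ into $\ZZ^3$ and $\ZZ^3-h$ gives
\begin{equation}\label{split}
\Theta(u,v)=\prod_if_i(u_i,v_i)+(-1)^{h\cdot v}\prod_if_i(u_i-2h_i,v_i).
\end{equation}
If $u\in\ZZ^3$, take $h=h_0$. Since $h_0\cdot v_0=3$ and $f(1,1)=0$, the factors
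of \eqref{product} with $u\in\ZZ^3$ are the following, for $i=1,2,3$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & v=0 & v=v_0 & v=e_j\pm e_k\\ \hline
u=0 & \alpha_1\alpha_2\alpha_3+\beta_1\beta_2\beta_3
    & \alpha_1\alpha_2\alpha_3-\beta_1\beta_2\beta_3
    & \alpha_i\gamma_j\gamma_k\\
u=e_i & \beta_i\alpha_j\alpha_k+\alpha_i\beta_j\beta_k
    & \beta_i\alpha_j\alpha_k-\alpha_i\beta_j\beta_k
    & \beta_i\gamma_j\gamma_k
\end{array}
$$
The product of the eight binomials is $\mathsf{R}$, and the product of the twelve
monomials is $\prod_i\alpha_i^2\beta_i^2\gamma_i^8$.

Each of the other four vectors $u$ has all its entries equal to $\pm\frac12$.
Then $u\cdot v$ is even for $v=0$ and, for each $i$, for exactly one of the
vectors $e_j\pm e_k$; it is odd for $v=v_0$. Take $h=u$. When $u\cdot v$ is even
the two terms of \eqref{split} are equal, so the four factors belonging to $u$
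are
$$
2\mu_1\mu_2\mu_3\qquad\text{and}\qquad 2\mu_i\nu_j\nu_k\quad(i=1,2,3).
$$
By Lem.~\ref{landen}, the product of these sixteen factors is
$$
\Bigl(2^4\prod_i\mu_i^2\nu_i^2\Bigr)^4=2^4\prod_i\alpha_i^4\beta_i^4\gamma_i^8 .
$$
Altogether $\chi_{18}(\tau')=-2^4\,\mathsf{M}\,\mathsf{R}$. By \eqref{periods},
$$
\chi_{18}(\Omega')=-2^{40}\,(\det\Omega_2)^{-18}\,\mathsf{M}\,\mathsf{R},
$$
and this is $(2/\pi)^{54}\,\mathsf{X}(m)$ by Lem.~\ref{algebraic}.
\end{proof}

\begin{remark*}
In \cite{LR} the theorem is indexed by the periods $\Omega=[\Omega_1\ \Omega_2]$.
The matrix $m(\Omega)$ of that article is the one given by \eqref{coefficients}
and $a_i=\rho_j\rho_k/\rho_i$, so the two statements are the same. A minus sign
is missing from the displayed definition of $\rho(\Omega)$ in
\cite[\S 4.1]{LR}; the values of $a_i$ and $\det m(\Omega)$ printed there agree
with ours.
\end{remark*}

\subsection{Serre's criterion and Klein's formula}

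We use Torelli's theorem in the following form \cite[Appendix]{lauter}: over an
algebraically closed field, any isomorphism between the polarized Jacobians of
two curves of genus at least $2$ is, up to sign, induced by an isomorphism of the
curves.

\begin{corollary}\label{serre}
Let $m\in\mathsf{S}^{\times}$ have its entries in $K\subset\CC$. Let $\Omega'$ be
a period matrix of $A'(m)$ for a basis of differentials defined over $K$, and put
$\chi=(\pi/2)^{54}\chi_{18}(\Omega')$. Then $\chi\in K^{\times}$, and:
\begin{enumerate}
\item the twist of $A'(m)$ by the character $\varepsilon$ of $K(\sqrt{\chi})/K$
is the Jacobian of the nonsingular plane quartic $X_{\Cof m}$;
\item $A'(m)$ is $K$-isomorphic to the Jacobian of a curve over $K$, necessarily
non hyperelliptic, if and only if $\chi\in K^{\times2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $d=\det m$. By Th.~\ref{maintheorem} and \S\ref{chi}, $\chi\in dK^{\times2}$.
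The matrix $n=\Cof m/\sqrt d$ satisfies $\Cof n=m$. The curve
$X=X_n=X_{\Cof m}$ and the differentials $\eta_i/\sqrt d$ are defined over $K$.
The isomorphism $\psi$ of Prop.~\ref{jacobian} is defined over $\overline K$, as
is any homomorphism between abelian varieties over $K$. It pulls $\eta_i/\sqrt d$
back to $\xi_i/\sqrt d$. Since a homomorphism is determined by its effect on
differentials,
$$
{}^{\sigma}\psi=\varepsilon(\sigma)\,\psi\qquad
\text{for all }\sigma\in\Gal(\overline K/K).
$$
This proves (1), and the sufficiency in (2).

Conversely, let $\varphi:\Jac Y\to A'(m)$ be an isomorphism of p.p.a.v. over $K$.
By Torelli's theorem $\psi\varphi=\pm\phi_*$, for some isomorphism $\phi:Y\to X$
over $\overline K$. The automorphism ${}^{\sigma}\phi\circ\phi^{-1}$ of $X$ acts
on the regular differentials as the scalar $\varepsilon(\sigma)$. As $X$ is
canonically embedded, this automorphism is the identity. So
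$\varepsilon(\sigma)=1$ for all $\sigma$.
\end{proof}

\begin{corollary}\label{kleincor}
Let $X_n$ be a nonsingular Ciani quartic, and let $\Omega_n$ be a period matrix
of $X_n$ for the classical basis. Then
$$
\chi_{18}(\Omega_n)=(2\pi)^{-54}\,(\Disc F_n)^2 .
$$
\end{corollary}

\begin{proof}
By Lem.~\ref{disc}, $m=\Cof n$ lies in $\mathsf{S}^{\times}$. By
Prop.~\ref{jacobian}, $\Omega_n$ is a period matrix of $A'(m)$ with respect to
the $\xi_i$. Th.~\ref{maintheorem} and Lem.~\ref{disc} now give
$(2\pi)^{54}\chi_{18}(\Omega_n)=2^{108}\,\mathsf{X}(m)=(\Disc F_n)^2$.
\end{proof}

\begin{remark*}
Th.~\ref{maintheorem} includes the case $\det m=0$, in which $A'(m)$ is the
Jacobian of a hyperelliptic curve by \cite[Prop.~14]{HLP}. Together with
Prop.~\ref{jacobian}, this shows that $\chi_{18}$ vanishes exactly at the
hyperelliptic members of the family, in agreement with \cite[Lem.~11]{igusa}.
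\end{remark*}

\begin{remark*}
The constant of Cor.~\ref{kleincor} is the one which \cite{LRZ} takes from
\cite{LR} in order to treat arbitrary quartics and arbitrary abelian threefolds.
That step, too, can therefore be checked without a computer.
\end{remark*}

\end{document}
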